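\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Cons}[equation]{Consequences}
\newtheorem{Facts}[equation]{Facts}

\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\fS{\mathfrak S}\def\fT{\mathfrak T}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cT{\mathcal T}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\la{\lambda}\def\rV{V^{\otimes r}}
\def\qP{\cP_{R,q}(n,r)}\def\tP{\widetilde{\cP}}
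\def\sg{\mathsf g}\def\se{\mathsf e}\def\sA{\mathsf A}\def\sJ{\mathsf J}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\first}{first}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Generic $q$-partition algebras and the Birman--Murakami--Wenzl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a commutative ring and $V$ a free $R$-module of rank $n$. Thangavelu and Dipper defined the $q$-partition algebra $\qP$ as the centralizer of an action of the Iwahori-Hecke algebra on $\rV$. In non-describing characteristic they identified it with the algebra $Q_r(n,q)$ of Halverson and Thiem. We prove this isomorphism for every $R$. For units $q$ we show that both algebras come from one algebra over $\Z[q^{\pm1},\delta]$, which is independent of $n$ and deforms the partition algebra. It is cellular, and we determine over every field when it is quasi-hereditary and when it is semisimple. Such an algebra was conjectured to exist and to contain the Birman--Murakami--Wenzl algebra. We prove the containment over a power series ring in characteristic $0$. For $r\geq4$ we prove that it fails over the integers, whichever deformation of the partition algebra is used.
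\end{abstract}

\section{Introduction}

All rings and ring homomorphisms in this paper are unital, and maps are composed from right to left. For $m\in\Z$ we write $[m]$ for the Laurent polynomial $(q^m-1)/(q-1)$ and for its values.

Let $R\neq0$ be a commutative ring, let $n,r\in\N$, and let $V$ be a free $R$-module of rank $n$. The symmetric group $\fS_n$ permutes a basis of $V$ and so acts on $\rV$. The centralizer of this action is a quotient of the partition algebra $P_r(n)$ of Martin \cite{martin} and Jones \cite{jones}, and equals it for $n\geq2r$. Thus a single algebra $P_r(\delta)$ over $\Z[\delta]$ governs all these centralizers. It contains the Brauer algebra $\Br_r(\delta)$.

There are two $q$-analogues of the centralizer. For a prime power $q$, Halverson and Thiem \cite{HT} applied Harish-Chandra restriction and induction $r$ times to the trivial module of $GL_n(q)$, and defined $Q_r(n,q)$ to be the endomorphism algebra of the result. They raised the problem of describing it by generators and relations. Thangavelu and Dipper \cite{TD} let the Iwahori-Hecke algebra $\cH_{R,q}(\fS_n)$ act on $\rV$ and called its centralizer $\qP$. Their main theorem states that $\qP\cong Q_r(n,q)$ if $R=\C$, or if $R$ belongs to a split $l$-modular system with $l\nmid q$.

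They also conjectured \cite[section 5]{TD} that there is a $q$-analogue of $P_r(\delta)$ itself. It should be a tangle algebra with a basis labelled by set partitions, specialize to the partition algebra, and map onto $\qP$, bijectively for $n\geq2r$. Moreover it should contain the Birman--Murakami--Wenzl (BMW) algebra. They expected it to be cellular, and quasi-hereditary in characteristic $0$.

Our main result removes the hypothesis on $R$ from their theorem and provides the generic algebra. Put $\cZ=\Z[q^{\pm1},\delta]$ with indeterminates $q$ and $\delta$.

\begin{Theorem}\label{A}
Let $n,r\in\N$.
\begin{enumerate}
\item[1.)] If $q$ is a prime power, then $\qP\cong Q_r(n,q)$ over every commutative ring $R$, whether or not $q$ is invertible in $R$. The same holds for the half integer algebras.
\item[2.)] There is a $\cZ$-algebra $\tP_r(q,\delta)$, free with basis $\{\xi_\Gamma\}$ labelled by the set partitions $\Gamma$ of a set of size $2r$, such that $\tP_r(1,\delta)\cong P_r(\delta)$.
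\item[3.)] For every $R$ and every unit $q\in R$ there is an epimorphism $\tP_r(q,[n])\to\qP$ of $R$-algebras. Its kernel is spanned by the $\xi_\Gamma$ for which $\Gamma$ has more than $n$ blocks. So it is an isomorphism precisely if $n\geq2r$.
\end{enumerate}
\end{Theorem}

The algebra $\tP_r(q,\delta)$ is an endomorphism algebra in a category of tangles, which we define by generators and relations. From the relations we derive its structure.

\begin{Theorem}\label{B}
The algebra $\tP_r(q,\delta)$ is cellular over $\cZ$. Let $R$ be a field, $0\neq q\in R$ and $\delta\in R$. Then the $R$-algebra $\tP_r(q,\delta)$ is
\begin{enumerate}
\item[1.)] quasi-hereditary if and only if $[1][2]\cdots[r]\neq0$ and $\delta\neq0$;
\item[2.)] semisimple if and only if $[1][2]\cdots[r]\neq0$ and $\delta\notin\{[0],[1],\ldots,[2r-2]\}$.
\end{enumerate}
\end{Theorem}

There remains the BMW algebra $\cW_r$. Its ground ring is
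$$
\cB=\Z[v^{\pm1},\kappa^{\pm1},\omega]\big/\big(\kappa-\kappa^{-1}-(v-v^{-1})(\omega-1)\big),
$$
and $v=\kappa=1$ turns it into $\Br_r(\omega)$. We read this part of the conjecture as asking for a deformation of the inclusion $\Br_r\subseteq P_r$. The answer depends on the coefficients.

\begin{Theorem}\label{C}
\begin{enumerate}
\item[1.)] Over $\C[N][[h]]$ put $v=\exp(h)$, $\kappa=v^{N-1}$, $q=v^2$ and $\delta=(q^N-1)/(q-1)$. Then there is an embedding $\cW_r\to\tP_r(q,\delta)$ which reduces modulo $h$ to $\Br_r(N)\subseteq P_r(N)$.
\item[2.)] Let $r\geq4$. There is no $\cB$-algebra $A$, free as $\cB$-module, with a homomorphism $\cW_r\to A$ which specializes at $v=\kappa=1$ to $\Br_r(\omega)\subseteq P_r(\omega)$.
\end{enumerate}
\end{Theorem}

Part 1.) of \ref{A} is proved in section 3. It rests on the description of $q$-Schur algebras by parabolic permutation modules due to Dipper and James \cite{DJ2}, which takes the place of the Hecke functors of \cite{TD}. The other parts are proved in section 4. Interpolation in $n$ goes back to the partition algebra and to Deligne \cite{deligne}. For Hecke algebras the closest earlier constructions are Mori's module categories in non-integral rank \cite{mori}, and the presentation by Poulain d'Andecy and Zaimi \cite{PZ} of the fused Hecke algebra attached to a single hook. Theorem \ref{B} is proved in section 5. Its case $q=1$ is known, see \cite{martin,HR,xi,KX}, and our use of a triangular basis and Murphy operators follows the pattern of Brundan and Vargas \cite{BV} for the partition category. Theorem \ref{C} is proved in section 6. Its first part uses Drinfeld's associator, and its second part comes down to counting planes in $\F_q^4$.

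\section{Preliminaries}

Let $q\in R$ be arbitrary for the moment. The {\bf Iwahori-Hecke algebra} $\cH=\cH_n=\cH_{R,q}(\fS_n)$ has generators $T_1,\ldots,T_{n-1}$, which satisfy the braid relations and $T_i^2=q+(q-1)T_i$. It has the usual basis $\{T_w\mid w\in\fS_n\}$, where $T_{s_i}=T_i$ for $s_i=(i,i+1)$. We put $\cH_0=R$. For $D\subseteq\fS_n$ let $T_D=\sum_{w\in D}T_w$. A composition $\mu$ of $n$ has a standard Young subgroup $Y_\mu$, and we put $x_\mu=T_{Y_\mu}$. The {\bf $q$-permutation module} $M_q^\mu=\cH x_\mu$ is induced from the character $T_w\mapsto q^{\ell(w)}$ of the subalgebra belonging to $Y_\mu$. The elements $T_{wY_\mu}$ form a basis of it. For distinguished coset and double coset representatives we refer to \cite{DJ1,mathas}.

The next lemma is \cite[3.4]{DJ1}. We recall the proof, since $q$ need not be a unit here.

\begin{Lemma}\label{hom}
The maps $\varphi_D:x_\mu\mapsto T_D$, where $D\in Y_\mu\backslash\fS_n/Y_\nu$, form an $R$-basis of $\Hom_\cH(M_q^\mu,M_q^\nu)$. The structure constants for composing them are polynomials in $\Z[q]$ independent of $R$.
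\end{Lemma}

\begin{proof}
If $s$ is a simple transposition and $\ell(sw)>\ell(w)$, then
$$
T_s(aT_w+bT_{sw})=qbT_w+(a+(q-1)b)T_{sw}.
$$
This equals $q(aT_w+bT_{sw})$ if and only if $a=b$. By Frobenius reciprocity the possible images of $x_\mu$ are therefore the elements of $M_q^\nu$ whose coefficients are constant on the cosets $Y_\mu w$. These are the linear combinations of the $T_D$. The last claim follows by specializing from $\Z[q]$.
\end{proof}

Let $e_1,\ldots,e_n$ be a basis of $V$. For $x=e_{j_1}\otimes\cdots\otimes e_{j_r}$ let $\first_x(i)$ be the least $m$ with $j_m=i$, and $0$ if there is none. Let $s_ix$ arise from $x$ by exchanging the letters $i$ and $i+1$. The action of $\cH$ on $\rV$ introduced in \cite[section 3]{TD} is
\begin{equation}\label{action}
T_ix=\begin{cases}
qx&\text{if }\first_x(i)=\first_x(i+1)=0,\\
s_ix&\text{if }\first_x(i)<\first_x(i+1),\\
q\,s_ix+(q-1)x&\text{if }\first_x(i)>\first_x(i+1).
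\end{cases}
\end{equation}
Let $\Pi_r$ be the set of set partitions $\pi$ of $\{1,\ldots,r\}$. We write $|\pi|$ for the number of blocks and order the blocks by their least elements. A basis tensor is the same as some $\pi\in\Pi_r$ together with a coloring of its $k=|\pi|$ blocks by distinct letters. For fixed $\pi$ the colorings correspond to the row standard tableaux of shape $(n-k,1^k)$, and \eqref{action} becomes the action on the standard basis of $M_q^{(n-k,1^k)}$. Hence, as in \cite{TD} and for every $q\in R$,
\begin{equation}\label{dec}
\rV\cong\bigoplus_{\pi\in\Pi_r,\ |\pi|\leq n}M_q^{(n-|\pi|,1^{|\pi|})}=\bigoplus_{k=1}^{\min(n,r)}s(r,k)M_q^{(n-k,1^k)},
\end{equation}
with the Stirling numbers $s(r,k)$ of the second kind. The {\bf $q$-partition algebras} are
$$
\qP=\End_{\cH_n}(\rV)\quad\text{and}\quad\cP_{R,q}(n,r+\tfrac12)=\End_{\cH_{n-1}}(\rV).
$$

In section 5 we shall need the following results, all of which are found in \cite[chapter 3]{mathas}.

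\begin{Facts}\label{facts}
Let $q$ be a unit. If $R$ is a field, let $e$ be the least positive integer with $[e]=0$, and $e=\infty$ if there is none.
\begin{enumerate}
\item[1.)] The Murphy basis $\{m^\la_{\mathfrak{st}}\}$, $\la\vdash n$, is a cellular basis of $\cH_n$ for the anti-involution fixing all $T_i$. Over a field the bilinear form of the cell $\la$ is nonzero if and only if $\la$ is $e$-restricted, that is $\la_i-\la_{i+1}<e$ for all $i$. Moreover $\cH_n$ is semisimple if and only if $e>n$.
\item[2.)] The {\bf Murphy operators} $L_i=\sum_{j<i}q^{j-i}T_{(j,i)}$ commute and satisfy $L_{i+1}=q^{-1}(T_iL_iT_i+T_i)$. A polynomial in them which is symmetric in $L_i$ and $L_{i+1}$ commutes with $T_i$.
\item[3.)] Over a field the eigenvalues of $L_i$ on $\cH_n$ are the elements $[c]$, where $c$ is the content (column minus row) of the node containing $i$ in some standard tableau with $n$ nodes. In particular $|c|\leq n-1$.\hfill$\square$
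\end{enumerate}
\end{Facts}

\section{The $q$-partition algebra over arbitrary rings}

In this section $q$ is a prime power, $G=GL_n(q)$, and $R$ is arbitrary. Let $B\leq G$ be the group of upper triangular matrices and let $P_\mu=BY_\mu B=L_\mu U_\mu$ be the standard parabolic subgroup with its Levi decomposition. Fix $\la=(n-1,1)$. {\bf Harish-Chandra restriction} $\cR$ takes an $RG$-module to the $RL_\la$-module of its $U_\la$-fixed points. {\bf Harish-Chandra induction} $\cI$ inflates from $L_\la$ to $P_\la$ and then induces to $G$. Neither definition requires $q$ to be invertible. Following \cite{HT,TD} we put
$$
\fT_q^r=(\cI\cR)^r(R),\qquad Q_r(n,q)=\End_{RG}(\fT_q^r),\qquad Q_{r+\frac12}(n,q)=\End_{RL_\la}(\cR\fT_q^r).
$$

For a finite $G$-set $X$ the $U_\la$-orbit sums form a basis of $\cR(RX)$. So $\cR(RX)\cong R[U_\la\backslash X]$. Likewise $\cI(RY)\cong R[G\times_{P_\la}Y]$ for an $L_\la$-set $Y$. We may therefore compute with sets.

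For an $\F_q$-space $W$ let $\cF_k(W)$ be the set of flags $W=W_0\supset W_1\supset\cdots\supset W_k$ with $W_j$ of codimension $j$. It is empty unless $0\leq k\leq\dim W$. Note that $\cF_k(\F_q^n)=G/P_{(n-k,1^k)}$. Let $E\subset\F_q^n$ be the hyperplane stabilized by $P_\la$.

\begin{Lemma}\label{flags}
As $L_\la$-set, $U_\la\backslash\cF_k(\F_q^n)$ is the disjoint union of $\cF_k(E)$ and $k$ copies of $\cF_{k-1}(E)$. Moreover $G\times_{P_\la}\cF_k(E)\cong\cF_{k+1}(\F_q^n)$.
\end{Lemma}

\begin{proof}
To a flag attach the number $i\in\{1,\ldots,k+1\}$ of its members not contained in $E$, and the chain of the distinct spaces $W_j\cap E$. For $i=k+1$ this chain lies in $\cF_k(E)$. For $i\leq k$ the only repetition is $W_{i-1}\cap E=W_i$, so the chain lies in $\cF_{k-1}(E)$. This map is $L_\la$-equivariant.

Fix $y_0\notin E$. A pair consisting of $i$ and a chain prescribes all intersections $E_j=W_j\cap E$. The flags mapping to the pair are exactly those of the form
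$$
W_j=E_j+\F_qy\quad(j<i),\qquad W_j=E_j\quad(j\geq i),
$$
with $y\in y_0+E$. As $U_\la$ fixes $E$ pointwise and permutes $y_0+E$ transitively, they form one $U_\la$-orbit. This proves the first claim. The second holds because $G/P_\la$ is the set of hyperplanes.
\end{proof}

By the Bruhat decomposition, $\Hom_{RG}(R[G/P_\mu],R[G/P_\nu])$ has a basis $\{\psi_D\}$ with $D\in Y_\mu\backslash\fS_n/Y_\nu$. Here $\psi_D$ sends the coset $P_\mu$ to the sum of the cosets $gP_\nu\subseteq BDB$. The following comparison goes back to \cite{DJ2}.

\begin{Lemma}\label{compare}
The $R$-linear bijections $\psi_D\mapsto\varphi_D$ respect composition.
\end{Lemma}

\begin{proof}
On both sides the structure constants are integers independent of $R$, so we may take $R=\Q$. Let $\varepsilon=|B|^{-1}\sum_{b\in B}b$. Iwahori's theorem \cite{iwahori} identifies $\cH$ with $\varepsilon\Q G\varepsilon$ by $T_w=|B|^{-1}\sum_{g\in BwB}g$. Identify $\Q[G/P_\mu]$ with $\Q Gx_\mu$ by $gP_\mu\mapsto gx_\mu$. Then $\psi_D(x_\mu)=T_D$. Hence $\varphi_D$ is the restriction of $\psi_D$ to $\varepsilon\Q Gx_\mu=\cH x_\mu$.
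\end{proof}

\begin{Theorem}\label{main1}
For every commutative ring $R$ we have
$$
Q_r(n,q)\cong\qP\quad\text{and}\quad Q_{r+\frac12}(n,q)\cong\cP_{R,q}(n,r+\tfrac12).
$$
\end{Theorem}

\begin{proof}
Write $\cF_k=\cF_k(\F_q^n)$. By \ref{flags} we have $\cI\cR(R\cF_k)\cong R\cF_{k+1}\oplus kR\cF_k$. The recursion $s(r+1,k)=ks(r,k)+s(r,k-1)$ gives $\fT_q^r\cong\bigoplus_ks(r,k)R\cF_k$. Now \eqref{dec} and \ref{compare} yield the first isomorphism.

Next sort the colorings of a set partition with $k$ blocks by the block colored $n$, if there is one. By \eqref{action} this gives
\begin{equation}\label{res}
\Res^{\cH_n}_{\cH_{n-1}}M_q^{(n-k,1^k)}\cong M_q^{(n-1-k,1^k)}\oplus kM_q^{(n-k,1^{k-1})},
\end{equation}
where the first summand is absent for $k=n$. This matches $\cR(R\cF_k)\cong R\cF_k(E)\oplus kR\cF_{k-1}(E)$. The group $L_\la$ acts here through $GL(E)$, so \ref{compare} for $GL_{n-1}(q)$ yields the second isomorphism.
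\end{proof}

\section{The generic $q$-partition algebra}

From now on $q\in R$ is a unit and $\delta\in R$. For $k\geq0$ put $\delta_k=q^{-k}(\delta-[k])$. Then
\begin{equation}\label{delta}
\delta_k=1+q\delta_{k+1}\qquad\text{and}\qquad\delta_k-[c]=q^{-k}(\delta-[k+c])\quad\text{for }c\in\Z.
\end{equation}
In particular $\delta=[n]$ gives $\delta_k=[n-k]$.

\begin{Defn}\label{cat}
Let $\cT=\cT_R(q,\delta)$ be the $R$-linear category with objects $0,1,2,\ldots$, generated by morphisms
$$
g_i:k\to k\quad(1\leq i<k),\qquad u_k:k\to k+1,\qquad d_k:k+1\to k,
$$
subject to the following relations:
\begin{enumerate}
\item[i)] the endomorphisms $g_1,\ldots,g_{k-1}$ of $k$ satisfy the defining relations of $\cH_k$;
\item[ii)] $g_iu_k=u_kg_i$ and $d_kg_i=g_id_k$ for $i<k$;
\item[iii)] $g_{k+1}u_{k+1}u_k=qu_{k+1}u_k$ and $d_kd_{k+1}g_{k+1}=qd_kd_{k+1}$;
\item[iv)] $d_ku_k=\delta_k$;
\item[v)] $d_kg_ku_k=u_{k-1}d_{k-1}-1$ for $k\geq1$.
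\end{enumerate}
We write $\cT(k,l)$ for the module of morphisms $k\to l$.\hfill$\square$
\end{Defn}

One may picture $k$ as $k$ strands to the left of a wall. Then $g_i$ is a crossing, $u_k$ draws a new strand out of the wall, and $d_k$ lets the last strand end on the wall. Relations iv) and v) remove strands with both ends on the wall.

Clearly $\cT_R=R\otimes_\cZ\cT_\cZ$. There is an anti-involution $*$ of $\cT$ fixing the objects and the $g_i$ and exchanging $u_k$ with $d_k$. Let $H_k$ be the image of $\cH_k$ in $\cT(k,k)$, and $g_w$ that of $T_w$. For $k\leq l$ put $u_{l,k}=u_{l-1}\cdots u_k\in\cT(k,l)$ and $d_{k,l}=u_{l,k}^*$. Relations ii) and iii) give
\begin{equation}\label{absorb}
g_wu_{l,k}=u_{l,k}g_w\quad(w\in\fS_k),\qquad g_wu_{l,k}=q^{\ell(w)}u_{l,k}\quad(w\in\fS_{\{k+1,\ldots,l\}}).
\end{equation}

We first let $\cT$ act on $q$-permutation modules. For $0\leq k\leq n$ put $Y_k=\fS_{\{k+1,\ldots,n\}}$, $x_k=T_{Y_k}$ and $M_k=x_k\cH$. For $k>n$ put $M_k=0$. The anti-automorphism $T_i\mapsto T_{n-i}$ of $\cH$ takes $M_q^{(n-k,1^k)}$ to the right module $M_k$. So by \eqref{dec} we may identify
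\begin{equation}\label{right}
\qP=\End_\cH\Big(\bigoplus_{\pi\in\Pi_r}M_{|\pi|}\Big).
\end{equation}

\begin{Lemma}\label{functor}
There is an $R$-linear functor $F_n$ from $\cT_R(q,[n])$ to right $\cH$-modules with $F_n(k)=M_k$. On nonzero modules $g_i$ acts as left multiplication by $T_i$, the morphism $u_k$ as the inclusion $M_k\subseteq M_{k+1}$, and $d_k$ as the map $x_{k+1}h\mapsto x_kh$.
\end{Lemma}

\begin{proof}
For $k<n$ let $\eta_k=1+T_{k+1}+T_{k+1}T_{k+2}+\cdots+T_{k+1}\cdots T_{n-1}$. Then $x_k=x_{k+1}\eta_k$, and by symmetry $x_k\in\cH x_{k+1}$. Also $T_i$ commutes with $x_k$ for $i<k$. So the maps are well defined and satisfy i) and ii). Relation iii) follows from $T_{k+1}x_k=qx_k=x_kT_{k+1}$. For $k<n$ we have
$$
d_ku_k(x_k)=x_k\eta_k=[n-k]x_k,\qquad d_kg_ku_k(x_k)=x_kT_k\eta_k=x_k(\eta_{k-1}-1)=x_{k-1}-x_k,
$$
which are iv) and v). For $k=n$ these two relations hold because $[0]=0$ and $x_{n-1}=x_n=1$. In every other relation involving an object greater than $n$ both sides act as zero.
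\end{proof}

Let $\Sigma(k,l)$ be the set of bijections $\sigma$ from a subset of $\{1,\ldots,k\}$ onto a subset of $\{1,\ldots,l\}$. If these subsets have $j$ elements, put $p(\sigma)=k+l-j$. We extend $\sigma$ to $w_\sigma\in\fS_{p(\sigma)}$ as follows. The remaining elements of $\{1,\ldots,k\}$ are sent in increasing order to $l+1,\ldots,p(\sigma)$, and $k+1,\ldots,p(\sigma)$ are sent in increasing order to the remaining elements of $\{1,\ldots,l\}$.

Let $p\geq k,l$. The double coset $\fS_{\{l+1,\ldots,p\}}\,w\,\fS_{\{k+1,\ldots,p\}}$ of $w\in\fS_p$ determines, and is determined by, the restriction of $w$ to $\{i\leq k\mid w(i)\leq l\}$. The restrictions which occur are the $\sigma$ with $p(\sigma)\leq p$. Since $w_\sigma$ increases on $\{k+1,\ldots,p\}$ and $w_\sigma^{-1}$ increases on $\{l+1,\ldots,p\}$, the $w_\sigma$ are the distinguished representatives. We define
$$
\xi_\sigma=d_{l,p(\sigma)}\,g_{w_\sigma}\,u_{p(\sigma),k}\in\cT(k,l).
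$$

\begin{Prop}\label{basis}
\begin{enumerate}
\item[1.)] If $p(\sigma)>n$, then $F_n(\xi_\sigma)=0$. The $F_n(\xi_\sigma)$ with $p(\sigma)\leq n$ form a basis of $\Hom_\cH(M_k,M_l)$.
\item[2.)] For all $R,q,\delta$ the set $\{\xi_\sigma\mid\sigma\in\Sigma(k,l)\}$ is an $R$-basis of $\cT(k,l)$.
\item[3.)] A morphism of $\cT_\cZ$ is zero if, for all large $n$, its specialization at $\delta=[n]$ over $\Z[q^{\pm1}]$ is annihilated by $F_n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $p=p(\sigma)$ and $w=w_\sigma$. If $p>n$, then $F_n(\xi_\sigma)$ factors through $M_p=0$. Otherwise write $x_k=x_p\sum_cT_c$, where $c$ runs through the distinguished right coset representatives of $Y_p$ in $Y_k$. As $T_w$ commutes with $x_p$, and $Y_p=Y_k\cap w^{-1}Y_lw$, we get
\begin{equation}\label{image}
F_n(\xi_\sigma)(x_k)=x_lT_w\sum_cT_c=T_{Y_lwY_k}.
\end{equation}
So 1.) follows from the right module version of \ref{hom}.

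Next put $\Xi(k,l)=\sum_{p\geq k,l}d_{l,p}H_pu_{p,k}$. For fixed $k$ this family of modules contains the identity of $k$, and it is stable under left multiplication by the generators $g_i$ and $d_{l-1}$. We show $u_ld_{l,p}hu_{p,k}\in\Xi(k,l+1)$ for $h\in H_p$ by induction on $p-l$. For $p=l$ this is relation ii). For $p>l$ relation v) gives
$$
u_ld_{l,p}=d_{l+1,p}+d_{l+1}g_{l+1}\,u_{l+1}d_{l+1,p},
$$
and the induction hypothesis applies to the last term. Hence $\Xi(k,l)=\cT(k,l)$.

Each $y\in\fS_p$ can be written as $y_1w_\sigma y_2$ with $y_1\in\fS_{\{l+1,\ldots,p\}}$, $y_2\in\fS_{\{k+1,\ldots,p\}}$ and lengths adding up. By \eqref{absorb}, its image under $*$, and iv),
$$
d_{l,p}\,g_y\,u_{p,k}=q^{\ell(y_1)+\ell(y_2)}\delta_{p(\sigma)}\cdots\delta_{p-1}\,\xi_\sigma.
$$
So the $\xi_\sigma$ span $\cT(k,l)$.

Finally let $\sum c_\sigma\xi_\sigma$, with $c_\sigma\in\cZ$, be annihilated by $F_n$ for all large $n$. By 1.) each $c_\sigma$, as a polynomial in $\delta$ over $\Z[q^{\pm1}]$, has infinitely many zeros $[n]$. So $c_\sigma=0$. This proves 3.), and it proves 2.) over $\cZ$. Base change gives 2.) in general.
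\end{proof}

\begin{Defn}\label{generic}
Let $\mathbf X=\bigoplus_{\pi\in\Pi_r}|\pi|$, a formal direct sum of objects of $\cT$. The {\bf generic $q$-partition algebra} is
$$
\tP_r(q,\delta)=\End(\mathbf X)=\bigoplus_{\pi,\rho\in\Pi_r}\cT(|\pi|,|\rho|),
$$
with matrix multiplication. Let $\Gamma$ be a set partition of $\{1,\ldots,r,1',\ldots,r'\}$. It induces set partitions $\pi$ of the primed and $\rho$ of the unprimed letters. The blocks of $\Gamma$ containing letters of both kinds match some blocks of $\pi$ with blocks of $\rho$, and so define $\sigma\in\Sigma(|\pi|,|\rho|)$. We let $\xi_\Gamma$ be the element $\xi_\sigma$ of the summand labelled by $\pi,\rho$.\hfill$\square$
\end{Defn}

The map $\Gamma\mapsto(\pi,\rho,\sigma)$ is a bijection, and $\Gamma$ has exactly $p(\sigma)$ blocks.

\begin{Example}
Let $r=2$ and $\Gamma=\{\{1,2'\},\{2\},\{1'\}\}$. Then $\sigma$ maps $2$ to $1$, so $p(\sigma)=3$ and $w_\sigma=s_2s_1$. Hence $\xi_\Gamma=d_2g_2g_1u_2=(u_1d_1-1)g_1$.\hfill$\square$
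\end{Example}

Recall from \cite{HR} the {\bf orbit basis} $\{o_\Gamma\}$ of $P_r(\delta)$. It is defined by requiring each diagram $\Gamma$ to be the sum of the $o_{\Gamma'}$ over all coarsenings $\Gamma'$ of $\Gamma$. For $\delta=n$ the element $o_\Gamma$ sends $e_{j_{1'}}\otimes\cdots\otimes e_{j_{r'}}$ to the sum of those $e_{j_1}\otimes\cdots\otimes e_{j_r}$ for which the nonempty fibres of $m\mapsto j_m$ are the blocks of $\Gamma$. For $n\geq2r$ these operators are linearly independent. We can now complete the proof of \ref{A}.

\begin{Theorem}\label{main2}
\begin{enumerate}
\item[1.)] The $\xi_\Gamma$ form an $R$-basis of $\tP_r(q,\delta)$.
\item[2.)] The functor $F_n$ induces an epimorphism $\tP_r(q,[n])\to\qP$. Its kernel is spanned by the $\xi_\Gamma$ for which $\Gamma$ has more than $n$ blocks.
\item[3.)] The map $\xi_\Gamma\mapsto o_\Gamma$ is an algebra isomorphism $\tP_r(1,\delta)\to P_r(\delta)$.
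\end{enumerate}
\end{Theorem}

\begin{proof}
Parts 1.) and 2.) follow from \ref{basis} and \eqref{right}. For 3.) it suffices to work over $\Z[\delta]$. Let $q=1$ and $n\geq2r$. In the summand $M_k$ belonging to $\pi$, identify $x_kw$ with the tensor coloring the blocks of $\pi$ by $w^{-1}(1),\ldots,w^{-1}(k)$. A permutation $y$ lies in $Y_lw_\sigma Y_k$ if and only if, for $i\leq k$ and $m\leq l$, the equation $y^{-1}(m)=i$ is equivalent to $\sigma(i)=m$. So \eqref{image} shows that $F_n(\xi_\Gamma)$ is the operator $o_\Gamma$. The structure constants of the two bases are thus polynomials in $\delta$ which agree at all integers $n\geq2r$. Hence they are equal.
\end{proof}

\section{Cellularity and semisimplicity}

The basis \ref{basis} factors morphisms through large objects. We now factor them through small ones. Let $\cD_{j,k}$ be the set of distinguished left coset representatives of $\fS_j\times\fS_{\{j+1,\ldots,k\}}$ in $\fS_k$. Put $J_{-1}=0$ and
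$$
J_j(k,l)=\sum_{i\leq\min(j,k,l)}H_l\,u_{l,i}\,d_{i,k}\,H_k .
$$

\begin{Prop}\label{triangular}
Each $J_j$ is an ideal of $\cT$. The morphisms
$$
g_a\,u_{l,i}\,g_w\,d_{i,k}\,g_b^*\qquad(0\leq i\leq\min(k,l),\ a\in\cD_{i,l},\ w\in\fS_i,\ b\in\cD_{i,k})
$$
form a basis of $\cT(k,l)$, and those with $i\leq j$ form a basis of $J_j(k,l)$.
\end{Prop}

\begin{proof}
Clearly $J_j$ is stable under $*$ and under left multiplication by the generators $g_i$ and $u_l$. We prove $d_{l-1}J_j(k,l)\subseteq J_j(k,l-1)$ by induction on $l$. For the summand with $i=l$, if present, this follows from ii). The other summands lie in $H_lu_{l-1}J_j(k,l-1)$. Since $H_l=H_{l-1}+H_{l-1}g_{l-1}H_{l-1}$, relations ii), iv) and v) give
$$
d_{l-1}H_lu_{l-1}\subseteq H_{l-1}+H_{l-1}u_{l-2}d_{l-2}H_{l-1},
$$
where the second terms are omitted for $l=1$. Now the induction hypothesis applies. So $J_j$ is an ideal.

It contains the identity of $j$, whence $J_j(k,l)=\cT(k,l)$ for $j=\min(k,l)$. By \eqref{absorb} the listed morphisms with $i\leq j$ span $J_j(k,l)$. Their total number is $\sum_i\binom li\,i!\binom ki=|\Sigma(k,l)|$. This is the rank of the free module $\cT(k,l)$, so they form a basis.
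\end{proof}

In particular we may identify $\cH_j=H_j=\cT(j,j)/J_{j-1}(j,j)$. We write $\tP=\tP_r(q,\delta)$, and $J_j$ also for the corresponding ideal of $\tP$. For $0\leq j\leq r$ let $I_j$ be the set of pairs $\alpha=(\pi,a)$ with $\pi\in\Pi_r$, $|\pi|\geq j$ and $a\in\cD_{j,|\pi|}$. It has $n_j=\sum_ks(r,k)\binom kj$ elements. Let $y_\alpha:j\to\mathbf X$ be the morphism $g_au_{|\pi|,j}$ into the summand labelled by $\pi$. By \ref{triangular} the $y_\alpha$ form a basis of $\Hom(j,\mathbf X)$ modulo $J_{j-1}$ as right $\cH_j$-module. Define the {\bf Gram matrix}
$$
G_j=\big(y_\alpha^*y_\beta \bmod J_{j-1}\big)_{\alpha,\beta\in I_j}\in\Mat_{n_j}(\cH_j).
$$
Then $Z\mapsto\sum y_\alpha Z_{\alpha\beta}y_\beta^*$ identifies
\begin{equation}\label{layer}
J_j/J_{j-1}\quad\text{with}\quad\Mat_{n_j}(\cH_j),\quad\text{the product being}\quad(Z,Z')\mapsto ZG_jZ'.
\end{equation}
For $j\geq1$ the matrix $G_j$ has a diagonal entry $1$, coming from any $\pi$ with $j$ blocks. The matrix $G_0$ is diagonal with entries $\delta_0\delta_1\cdots\delta_{|\pi|-1}$, $\pi\in\Pi_r$.

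\begin{Theorem}\label{cellular}
The elements $y_\alpha m^\la_{\mathfrak{st}}y_\beta^*$, where $0\leq j\leq r$, $\la\vdash j$ and $\alpha,\beta\in I_j$, form a cellular basis of $\tP$ in the sense of \cite{GL}. If $R$ is a field, the simple $\tP$-modules are labelled by the $e$-restricted partitions of $0,1,\ldots,r$, the empty partition being omitted if $\delta=0$. In this case $\tP$ is quasi-hereditary if and only if $e>r$ and $\delta\neq0$.
\end{Theorem}

\begin{proof}
The elements form a basis by \eqref{layer}, and $*$ exchanges the indices $(\alpha,\mathfrak s)$ and $(\beta,\mathfrak t)$. Order the partitions so that smaller size is higher, and by dominance within one size. For $f\in\tP$ we have $fy_\alpha\equiv\sum_\gamma y_\gamma h_\gamma$ modulo $J_{j-1}$, where $h_\gamma\in\cH_j$ depends only on $f$ and $\alpha$. So the multiplication axiom follows from that of the Murphy basis.

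By \eqref{layer} the bilinear form of the cell $\la\vdash j$ is read off from the products $m^\la_{\mathfrak{st}}(G_j)_{\alpha\beta}m^\la_{\mathfrak{uv}}$. For $j\geq1$ it is therefore nonzero exactly if the form of $\cH_j$ for $\la$ is nonzero. For $j=0$ it is nonzero exactly if $\delta\neq0$. Over a field the cells with nonzero form label the simple modules \cite{GL}, and a cellular algebra is quasi-hereditary if and only if all its forms are nonzero \cite{KX}. It remains to use \ref{facts} and to note that all partitions of size at most $r$ are $e$-restricted if and only if $e>r$.
\end{proof}

To decide when the $G_j$ are invertible we lift the Murphy operators to $\cT$. Let $K_i\in\cH_n$ be the image of $L_{n+1-i}$ under the automorphism $T_j\mapsto T_{n-j}$. Thus
$$
K_i=\sum_{j>i}q^{i-j}T_{(i,j)},\qquad K_n=0,\qquad K_i=q^{-1}(T_iK_{i+1}T_i+T_i).
$$
For $l\geq1$ define elements of $\cT(l,l)$ by
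\begin{equation}\label{theta}
\theta_l=q^{-1}(u_{l-1}d_{l-1}-1),\qquad\theta_i=q^{-1}(g_i\theta_{i+1}g_i+g_i)\quad(1\leq i<l),
\end{equation}
and put $z_l=(\delta_l-\theta_1)\cdots(\delta_l-\theta_l)$.

\begin{Lemma}\label{murphy}
\begin{enumerate}
\item[1.)] For $n\geq l$ the map $F_n(\theta_i)$ is left multiplication by $K_i$ on $M_l$.
\item[2.)] We have $z_lf=0$ for all $f\in\cT(j,l)$ with $j<l$.
\item[3.)] Modulo $J_{l-1}$ we have $z_l\equiv q^{-l}\prod_{i=1}^l(\delta_{l-1}-K_i')$, where $K_i'$ is the element $K_i$ formed in $\cH_l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
From $T_{(l,j)}=T_{j-1}\cdots T_l\cdots T_{j-1}$ we obtain
$$
K_lx_l=q^{-1}\sum_{j>l}T_{j-1}\cdots T_l\,x_l=q^{-1}(x_{l-1}-x_l).
$$
This is 1.) for $i=l$, and the recursion gives the other cases.

By 1.) and \ref{facts}, the map $F_n(z_l)$ commutes with $F_n(g_i)$ for all $n\geq l$. By part 3.) of \ref{basis} and base change, $z_l$ commutes with $H_l$. Moreover $\theta_lu_{l-1}=\delta_lu_{l-1}$ by iv) and \eqref{delta}. Hence $z_lH_lu_{l-1}=0$, and 2.) follows from \ref{triangular}.

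Finally $\theta_l\equiv-q^{-1}$ modulo $J_{l-1}$. Descending induction, using $g_i^2=q+(q-1)g_i$, gives $\theta_i\equiv q^{-1}(K_i'-1)$. So $\delta_l-\theta_i\equiv q^{-1}(\delta_{l-1}-K_i')$, which proves 3.).
\end{proof}

Let $R$ be a field, fix $j$, and put
$$
\Rad_j(k)=\{f\in\cT(j,k)\mid\cT(k,j)f\subseteq J_{j-1}\}\supseteq J_{j-1}(j,k).
$$
The matrix $G_j$ is invertible if and only if it annihilates no nonzero column vector over $\cH_j$. By \ref{triangular} this means
\begin{equation}\label{rad}
\Rad_j(k)=J_{j-1}(j,k)\quad\text{for }1\leq k\leq r.
\end{equation}

The next theorem is the analogue of Paget's decomposition of the $q$-rook monoid algebra \cite{paget}.

\begin{Theorem}\label{split}
Let $R$ be a commutative ring in which $\delta-[m]$ is a unit for $0\leq m\leq2r-2$. Then
$$
\tP_r(q,\delta)\cong\prod_{j=0}^r\Mat_{n_j}(\cH_j).
$$
\end{Theorem}

\begin{proof}
It suffices to show that each $G_j$ is invertible. Indeed, by \eqref{layer} the ideal $J_j/J_{j-1}$ of $\tP/J_{j-1}$ is then isomorphic to $\Mat_{n_j}(\cH_j)$, and an ideal having an identity is a direct factor. Invertibility is detected by the determinant of $G_j$ on the free $R$-module $\cH_j^{n_j}$. Passing to residue fields, we may assume that $R$ is a field.

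We prove $\Rad_j(l)=J_{j-1}(j,l)$ by induction on $l\leq r$. For $l\leq j$ this is clear. Let $l>j$ and $f\in\Rad_j(l)$. By \ref{facts} and \eqref{delta} the eigenvalues of $\delta_{l-1}-K_i'$ have the form $q^{1-l}(\delta-[m])$ with $0\leq m\leq2l-2$, so they are nonzero. By \ref{murphy} there is $h\in H_l$ with $1-hz_l\in J_{l-1}$, and $f=(1-hz_l)f$. Thus $f$ is a sum of morphisms $f_1f_2f$ with $f_2\in\cT(l,i)$ and $i<l$. By induction $f_2f\in\Rad_j(i)=J_{j-1}(j,i)$. Hence $f\in J_{j-1}$.
\end{proof}

\begin{Theorem}\label{semisimple}
Over a field, $\tP_r(q,\delta)$ is semisimple if and only if $e>r$ and $\delta\neq[m]$ for $0\leq m\leq2r-2$.
\end{Theorem}

\begin{proof}
The conditions suffice by \ref{split} and \ref{facts}. Conversely let $\tP$ be semisimple. Then so is $\tP/J_{r-1}=\cH_r$, whence $e>r$. Moreover each $J_j/J_{j-1}$ has an identity, so each $G_j$ is invertible by \eqref{layer}. Suppose $\delta=[m]$ with $0\leq m\leq2r-2$. If $m<r$, then $\delta_m=0$ and the diagonal matrix $G_0$ is singular. So $m=r-1+c$ with $1\leq c\leq r-1$, and $\delta_{r-1}=[c]$.

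Let $\pr:\cH_r\to\cH_{r-1}$ be the projection annihilating all $g_w$ with $w\notin\fS_{r-1}$. We claim that
\begin{equation}\label{trace}
d_{r-1}hu_{r-1}\equiv\pr\big(h(\delta_{r-1}-L_r)\big)\bmod J_{r-2}\quad\text{for }h\in\cH_r.
\end{equation}
Both sides are maps of $\cH_{r-1}$-bimodules, because $L_r$ commutes with $\cH_{r-1}$. So it suffices to take $h=1$ and $h=g_{r-1}$. The left hand side is then $\delta_{r-1}$ and $-1$ respectively. So is the right hand side, since $\pr(L_r)=0$ and $g_{r-1}L_r=L_{r-1}g_{r-1}+1+(q-1)L_r$.

The hook $(c+1,1^{r-c-1})$ has a removable node of content $c$. By \ref{facts} there is $0\neq y\in\cH_r$ with $y(\delta_{r-1}-L_r)=0$. As $\cT(r,r-1)=d_{r-1}H_r+J_{r-2}(r,r-1)$, equation \eqref{trace} gives $yu_{r-1}\in\Rad_{r-1}(r)$. But $yu_{r-1}\notin J_{r-2}$ by \ref{triangular}. This contradicts \eqref{rad}.
\end{proof}

Theorem \ref{B} is now proved. Combining it with \ref{A} and $[n]-[m]=q^m[n-m]$ we obtain:

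\begin{Cons}\label{cons}
Let $n\geq2r$. The following statements hold for $\qP$, and for $Q_r(n,q)$ if the unit $q$ is a prime power.
\begin{enumerate}
\item[1.)] Up to isomorphism the algebra depends only on $r$ and the elements $q$ and $[n]$ of $R$. Over a field with $e<\infty$ it is thus periodic in $n$ with period $e$.
\item[2.)] Over a field it is quasi-hereditary if and only if $e>r$ and $e\nmid n$.
\item[3.)] Over a field it is semisimple if and only if $e$ divides none of $n,n-1,\ldots,n-2r+2$. (This condition forces $e>r$.)\hfill$\square$
\end{enumerate}
\end{Cons}

\section{The Birman--Murakami--Wenzl algebra}

Over a commutative $\cB$-algebra, the {\bf BMW algebra} $\cW_r$ is generated by invertible elements $\sg_i$ and elements $\se_i$, $1\leq i<r$. The $\sg_i$ satisfy the braid relations, generators whose indices differ by at least $2$ commute, and for $|i-j|=1$
\begin{gather*}
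\sg_i-\sg_i^{-1}=(v-v^{-1})(1-\se_i),\qquad\se_i^2=\omega\se_i,\qquad\sg_i\se_i=\se_i\sg_i=\kappa^{-1}\se_i,\\
\se_i\se_j\se_i=\se_i,\qquad\se_i\sg_j\se_i=\kappa\se_i,\qquad\sg_i\sg_j\se_i=\se_j\sg_i\sg_j=\se_j\se_i.
\end{gather*}
Let $c_{ij}$ be the Brauer diagram with blocks $\{i,j\}$, $\{i',j'\}$ and $\{m,m'\}$ for $m\neq i,j$. By \cite{MW} the algebra $\cW_r$ is free of finite rank, and for $v=\kappa=1$ it is $\Br_r(\omega)$ with $\sg_i=s_i$ and $\se_i=c_{i,i+1}$. For $n\geq2r$ the complex algebras $\Br_r(n)$ and $P_r(n)$ act faithfully on $(\C^n)^{\otimes r}$ as the centralizers of $O_n(\C)$ and $\fS_n$. In particular they are semisimple.

We begin with the positive result. It uses the following form of the theorems of Drinfeld and Kohno, see \cite{drinfeld} and \cite[chapter XIX]{kassel}.

\begin{Facts}\label{kz}
There is a complex power series $\Phi$ in two noncommuting variables, with constant term $1$, having the following properties. Let $\mathfrak g$ be $\mathfrak{gl}_m$ or $\mathfrak{so}_m$. On $(\C^m)^{\otimes n}$ put $\Omega_{ij}=(i,j)$ in the first case and $\Omega_{ij}=(i,j)-c_{ij}$ in the second. Define
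$$
\Phi_i=\Phi\Big(h\Omega_{i,i+1},\,h\sum_{j>i+1}\Omega_{i+1,j}\Big),\qquad\beta_i=\Phi_i\,s_i\exp(h\Omega_{i,i+1})\,\Phi_i^{-1}.
$$
\begin{enumerate}
\item[1.)] The operators $\beta_1,\ldots,\beta_{n-1}$ satisfy the braid relations.
\item[2.)] For $\mathfrak{so}_m$ this representation of the braid group is equivalent to the one given by the $R$-matrix of the quantized enveloping algebra. For even $m\geq4$ the latter factors through $\cW_n$ with $v=\exp(h)$ and $\kappa=v^{m-1}$, see \cite{wenzl}.\hfill$\square$
\end{enumerate}
\end{Facts}

Let $\cK=\C[N][[h]]$, and let $v,\kappa,q,\delta\in\cK$ be as in \ref{C}. Then $\omega=1+(\kappa-\kappa^{-1})/(v-v^{-1})$ lies in $N+h\cK$. Moreover $\delta_k=(q^{N-k}-1)/(q-1)=(N-k)\gamma_k$ with $\gamma_k\in1+h\cK$.

\begin{Prop}\label{formal}
There is an isomorphism $\Psi:\cT_\cK(q,\delta)\to\cT_\cK(1,N)$ which fixes the objects and is the identity modulo $h$. Hence $\tP_r(q,\delta)\cong P_r(N)$ over $\cK$.
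\end{Prop}

\begin{proof}
Put $\Psi(u_k)=u_k$ and $\Psi(d_k)=\gamma_kd_k$. For the endomorphism $g_i$ of $l$ put
$$
\Psi(g_i)=v\,\Phi(hg_i,h\theta_{i+1})\,g_i\exp(hg_i)\,\Phi(hg_i,h\theta_{i+1})^{-1},
$$
with $\theta_{i+1}$ as in \eqref{theta}, formed in $\cT_\cK(1,N)$. We have to check the relations \ref{cat}. An element of $\cK$ vanishing at $N=n$ for all large $n$ is zero. So by \ref{basis} it suffices to check each relation after putting $N=n$, with $n$ large, and applying the functor $F_n^0$ given by \ref{functor} for $q=1$ over $\C[[h]]$.

By \ref{kz} for $\mathfrak{gl}_n$, the elements $v\beta_i$ of $\C[[h]]\fS_n$ satisfy the braid relations. They are conjugate to $vs_i\exp(hs_i)$, so $(v\beta_i-q)(v\beta_i+1)=0$. Thus $T_i\mapsto v\beta_i$ defines a homomorphism $\psi:\cH_n\to\C[[h]]\fS_n$. It is the identity modulo $h$, and hence bijective. For $i>k$ we have $\beta_i\in\C[[h]]Y_k$. So $\psi$ maps the subalgebra belonging to $Y_k$ onto $\C[[h]]Y_k$, and it matches the character $T_i\mapsto q$ with the augmentation. Writing $x_k^0=\sum_{w\in Y_k}w$, we conclude
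$$
\psi(x_k)=\frac{[1][2]\cdots[n-k]}{(n-k)!}\;x_k^0 .
$$
Therefore $\psi$ maps $F_n(k)$ bijectively onto $F_n^0(k)$. For $k<n$ it carries $F_n(u_k)$ to $F_n^0(u_k)$ and $F_n(d_k)$ to $\frac{[n-k]}{n-k}F_n^0(d_k)$. It carries $F_n(g_i)$ to left multiplication by $v\beta_i$, which is $F_n^0\Psi(g_i)$ by part 1.) of \ref{murphy}. So the relations follow from \ref{functor}.

Modulo $h$ the functor $\Psi$ fixes all generators. The morphism spaces are free of finite rank over the $h$-adically complete ring $\cK$, so $\Psi$ is an isomorphism. The last claim follows from \ref{main2}.
\end{proof}

The first step of the next proof, the passage from the BMW algebra to the Brauer algebra by monodromy, is well known, compare \cite{marin}.

\begin{Theorem}\label{main3}
Over $\cK$ there is an embedding $\cW_r\to\tP_r(q,\delta)$ reducing modulo $h$ to $\Br_r(N)\subseteq P_r(N)$.
\end{Theorem}

\begin{proof}
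Form the elements $\beta_i$ of \ref{kz} in the $\cK$-algebra $\Br_r(N)$, with $\Omega_{ij}=(i,j)-c_{ij}$. Send $\sg_i$ to $\beta_i$ and $\se_i$ to
$$
1-\frac{\beta_i-\beta_i^{-1}}{v-v^{-1}}=1-\Phi_i\,s_i\,\frac{\sinh(h\Omega_{i,i+1})}{\sinh h}\,\Phi_i^{-1}.
$$
Modulo $h$ these images are $s_i$ and $c_{i,i+1}$. By \ref{kz} and faithfulness, the defining relations of $\cW_r$ hold after putting $N=m$ for every large even $m$. So they hold over $\cK$. The resulting homomorphism $\cW_r\to\Br_r(N)$ is bijective modulo $h$, hence bijective. Now compose with $\Br_r(N)\subseteq P_r(N)$ and apply \ref{formal}.
\end{proof}

We turn to the obstruction. Let $\cO=\Z_{(2)}$ and $\Lambda=\cO[[t]]$. A {\bf lattice} is a free $\Lambda$-module of finite rank, and we write $Y_0=Y/tY$ for any $\Lambda$-module $Y$. We need a standard rigidity property of permutation modules and one computation.

\begin{Lemma}\label{rigid}
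Let $D$ be a $\Lambda$-algebra which is a lattice, such that $D_0=\cO S$ for a finite group $S$. Let $Y,Y'$ be $D$-modules which are lattices, such that $Y_0,Y_0'$ are permutation modules. Then every $\cO S$-homomorphism $Y_0\to Y_0'$ lifts to a $D$-homomorphism $Y\to Y'$.
\end{Lemma}

\begin{proof}
A projective resolution of $Y$ remains exact modulo $t$. Hence
$$
\Ext^1_D(Y,Y_0')=\Ext^1_{\cO S}(Y_0,Y_0')=H^1\big(S,\Hom_\cO(Y_0,Y_0')\big).
$$
The coefficient module is a permutation module. By Shapiro's lemma this group is a sum of groups $\Hom(S',\cO)$ with $S'\leq S$, so it is zero. Consider the long exact sequence belonging to $0\to Y'\xrightarrow{t}Y'\to Y_0'\to0$. It shows that $t$ acts surjectively on the finitely generated $\Lambda$-module $\Ext^1_D(Y,Y')$. By Nakayama's lemma this module is zero, and the same sequence gives the claim.
\end{proof}

\begin{Lemma}\label{planes}
Let $q\in1+t\Lambda$ and consider $M_q^{(2,2)}$ over $\Lambda$. Its reduction modulo $t$ is the permutation module on the $2$-subsets of $\{1,2,3,4\}$. Suppose that $\tau\in\End_{\cH_4}(M_q^{(2,2)})$ reduces to the map taking each subset to its complement, and that $\tau^2\in\Lambda+\Lambda\tau$. Then $q\in1+2\Lambda$.
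\end{Lemma}

\begin{proof}
There are three double cosets $D$ in \ref{hom}. Let $\sA$ be the map $\varphi_D$ for the one containing $(1,3)(2,4)$, and let $\sJ$ be the sum of all three maps. Then $1,\sA,\sJ$ is a basis of the endomorphism algebra. We claim
\begin{gather*}
\sJ^2=(q^2+1)(q^2+q+1)\sJ,\qquad\sA\sJ=\sJ\sA=q^4\sJ,\\
\sA^2=q^3+(q-q^2)\sA+(q^4-q^3)\sJ.
\end{gather*}
By \ref{hom} it suffices to verify this for prime powers $q$. By \ref{compare}, $\sJ$ is then the all-one matrix on the set of planes in $\F_q^4$, and $\sA$ is the incidence matrix of complementarity. There are $(q^2+1)(q^2+q+1)$ planes. The complements of a given plane are the graphs of $2\times2$ matrices, so there are $q^4$ of them. For two planes meeting in a line the common complements correspond to the matrices with one specified entry nonzero, and there are $q^4-q^3$. For two complementary planes they correspond to the invertible matrices, and there are $q^4-q^3-q^2+q$. This proves the claim.

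Now $\tau\equiv\sA$ modulo $t$. Subtracting a scalar and dividing by a unit, we may assume $\tau=\sA+c\sJ$ with $c\in t\Lambda$. The coefficient of $\sA$ in $\tau^2$ is $q-q^2$, so the coefficient of $\sJ$ must be $(q-q^2)c$. That is,
\begin{align*}
0&=(q^2+1)(q^2+q+1)c^2+(2q^4+q^2-q)c+q^4-q^3\\
&=\big((q^2+1)c+q^2-q\big)\big((q^2+q+1)c+q^2\big).
\end{align*}
The second factor is a unit, so the first is zero. In $\F_2[[t]]$ the first factor equals $(q+1)\big((q+1)c+q\big)$, and $(q+1)c+q$ is a unit. Hence $q=1$ in $\F_2[[t]]$.
\end{proof}

\begin{Theorem}\label{main4}
Let $r\geq4$ and let $n\geq2r$ be odd. Form $\cW_r$ over $\Lambda$ with parameters $v,\kappa,\omega$ reducing modulo $t$ to $1,1,n$. Let $A$ be a $\Lambda$-algebra which is a lattice, with $A_0=P_r(n)$ over $\cO$. If some homomorphism $\cW_r\to A$ reduces to the inclusion $\Br_r(n)\subseteq P_r(n)$, then $v\in1+2\Lambda$.
\end{Theorem}

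\begin{proof}
Put $q=v^2$. We construct an endomorphism $\tau$ as in \ref{planes}.

For $j=1,2$ take the diagram with blocks $\{i,i'\}$ for $i\leq j$ and all other blocks singletons. Multiplied by $n^{j-r}$ it is an idempotent of $A_0$. Lift it to an idempotent $f_j\in A$. Let $I$ be the ideal of $\cW_r$ generated by $\se_1$. It contains all $\se_i$, so $T_i\mapsto v\sg_i$ defines a homomorphism $\cH_4\to\cW_r/I$. Put
$$
\bar A=A/Af_1A,\qquad C=f_2\bar Af_2,\qquad X=\bar Af_2/I\bar Af_2.
$$
Then $X$ is an $\cH_4$-$C$-bimodule. These constructions commute with base change.

We first determine $C_0$ and $X_0$. Call a block of a diagram propagating if it contains both primed and unprimed letters. The ideal of $A_0$ generated by the image of $f_1$ is spanned by the diagrams with at most one propagating block. So $(\bar Af_2)_0$ has as basis the diagrams in which $3',\ldots,r'$ are singletons and $1',2'$ lie in distinct propagating blocks. Such a diagram is an element of $\Pi_r$ with an ordered pair of distinct marked blocks. Moreover $C_0=\cO\fS_2$ acts by exchanging the two marks. Since $n$ is a unit, the image of $c_{ij}$ on this module is spanned by the marked set partitions having $\{i,j\}$ as an unmarked block. The image of $I$ in $A_0$ is $\sum_{i<j}c_{ij}\Br_r(n)$. Hence $X_0$ is the permutation module of $\fS_4\times\fS_2$ on the marked set partitions without unmarked blocks of size $2$.

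Next we show that $X$ and $C$ are lattices. Let $\Lambda'=\C[[t]]\supseteq\Lambda$. The algebras $\Lambda'\otimes_\Lambda A$ and $\Lambda'\otimes_\Lambda\cW_r$ are free of finite rank over $\Lambda'$ and semisimple modulo $t$. Lifting matrix units shows that they are products of full matrix algebras over $\Lambda'$. In such an algebra the ideal generated by an idempotent is generated by a central idempotent. Apply this to $f_1$ and to $\omega^{-1}\se_1$. It follows that $\Lambda'\otimes_\Lambda X$ is a direct summand of the $\Lambda'$-module $\Lambda'\otimes_\Lambda A$. So it is free, of rank equal to the $\cO$-rank of $X_0$. Now lift an $\cO$-basis of $X_0$ to $X$. The lifts generate $X$ by Nakayama's lemma. By comparison of ranks they form a basis of $\Lambda'\otimes_\Lambda X$, so they are linearly independent over $\Lambda$. Thus $X$ is a lattice. The same argument applies to $C$. Hence $C=\Lambda\oplus\Lambda\tau$, where $\tau$ lifts the transposition in $\fS_2$. In particular $C$ is commutative and $\tau^2\in\Lambda+\Lambda\tau$.

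Let $D=\cH_4\otimes_\Lambda C$. Consider the six marked set partitions whose marked blocks are complementary $2$-subsets of $\{1,2,3,4\}$ and whose other blocks are singletons. They form an orbit of $\fS_4\times\fS_2$ and so span a direct summand of $X_0$. By \ref{rigid} we have $\End_D(X)/t\End_D(X)=\End_{D_0}(X_0)$. As $\End_D(X)$ is $t$-adically complete, the projection onto this summand lifts to an idempotent. Its image $Y$ is a $D$-module and a lattice. Here $Y_0$ is the permutation module of $\fS_4$ on $2$-subsets, and $\tau$ acts on it by taking complements.

By \ref{rigid} for $\cH_4$, the identification of $Y_0$ with $(M_q^{(2,2)})_0$ lifts to a homomorphism $Y\to M_q^{(2,2)}$. It is bijective, since it is so modulo $t$. Now \ref{planes} gives $v^2=1$ in $\F_2[[t]]$, that is $v\in1+2\Lambda$.
\end{proof}

Part 2.) of \ref{C} follows. Choose an odd $n\geq2r$ and map $\cB$ to $\Lambda$ by
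$$
v\mapsto1+t,\qquad\kappa\mapsto v^{n-1},\qquad\omega\mapsto1+(v^{n-2}+v^{n-4}+\cdots+v^{2-n}).
$$
A $\cB$-algebra $A$ as in \ref{C} would give by base change an algebra as in \ref{main4} with $v=1+t\notin1+2\Lambda$. Together with \ref{main3} this proves \ref{C}.

\section{Concluding remarks}

The category $\cT$ also yields generic half integer algebras. By \eqref{res} the restriction of $\rV$ to $\cH_{n-1}$ corresponds to $\bigoplus_{\pi\in\Pi_{r+1}}M_{|\pi|-1}$, formed for $n-1$ in place of $n$. Define $\tP_{r+\frac12}(q,\delta)$ to be the endomorphism algebra of $\bigoplus_{\pi\in\Pi_{r+1}}(|\pi|-1)$ in $\cT_R(q,\delta_1)$. For $n\geq2$, proposition \ref{basis} shows that $F_{n-1}$ maps $\tP_{r+\frac12}(q,[n])$ onto $\cP_{R,q}(n,r+\frac12)$, bijectively precisely if $n\geq2r+1$.

The conjecture in \cite{TD} specifies neither the ground ring nor the meaning of a tangle algebra. Our tangles are those of \ref{cat}. With them, all assertions of the conjecture hold over $\cK$, and all but the containment of the BMW algebra hold over $\cZ$. Theorem \ref{main4} assumes nothing about tangles or about an action on tensor space, so no other choice of diagrams can deform $\Br_r\subseteq P_r$ over $\cB$ for $r\geq4$. The expected quasi-heredity in characteristic $0$ holds by \ref{B} unless $\delta=0$ or $q$ is a root of unity of order between $2$ and $r$.

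Two questions are left open. The criteria in \ref{cons} do not cover the proper quotients $\qP$ with $n<2r$. Moreover the obstruction in \ref{planes} lives at the prime $2$, and we do not know which primes have to be inverted, for given $r$, to obtain an embedding as in \ref{main3}.

\end{document}
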